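\documentclass[12pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{algorithm}{Algorithm}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bsm}{\boldsymbol{m}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bZ}{\boldsymbol{Z}}
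\newcommand{\bzero}{\boldsymbol{0}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\bDelta}{\boldsymbol{\Delta}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbU}{\mathbb{U}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\scA}{\mathscr{A}}
\newcommand{\setu}{\mathfrak{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\err}{\mathrm{err}}

\title{Circulant embedding with QMC -- nearly first order convergence
for lognormal coefficients of any Mat\'ern smoothness}
\author{Claude}
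\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graham, Kuo, Nuyens, Scheichl and Sloan (Numer.\ Math.\ \textbf{140} (2018),
479--511) analysed randomly shifted lattice rules for elliptic PDEs whose
lognormal coefficient is sampled on a grid by factorising the covariance
matrix. For a factor with $p$-summable column norms, $2/3<p<1$, they obtained
the dimension-independent rate $n^{-(1/p-1/2)}$. For Mat\'ern fields of
smoothness $\nu$ in $d$ space dimensions this beats Monte Carlo only if
$\nu>d/2$, and it approaches first order only if $\nu\ge d$. We prove the rate
$n^{-1+\delta}$, for every $\delta>0$, under the same hypothesis, using
different weights to construct the lattice. We then remove the restriction on
the smoothness. With a multilevel factorisation of the circulant matrix, which
is exact and is applied by FFT, the total error is at most the spatial
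discretisation error plus $C_\delta n^{-1+\delta}$ for \emph{every} $\nu>0$.
The constant is independent of the number of stochastic variables, and the
exponent one is best possible for these rules. The proof rests on an $\ell^1$
bound for the Taylor coefficients of linear functionals of the solution, which
we derive from a continuum version of a localisation theorem for electrical
flows.
\end{abstract}

\section{Introduction}\label{sec:intro}

In \cite{GKNSS}, Graham, Kuo, Nuyens, Scheichl and Sloan gave a convergence
theory for an algorithm that combines circulant embedding, finite elements (FE)
and quasi-Monte Carlo (QMC) cubature. Their rate deteriorates as the random
coefficient becomes rougher. Below a certain smoothness their theory gives
nothing, although QMC still clearly outperformed Monte Carlo in their
experiments. The aim of this paper is to show that roughness need not reduce the
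rate at all.

The model problem is
\begin{equation}\label{eq:pde}
 -\nabla\cdot\big(e^{Z(\bx,\omega)}\nabla u(\bx,\omega)\big)=f(\bx)
 \quad\text{in } D\subseteq(0,1)^d,\qquad u=0\quad\text{on }\partial D,
\end{equation}
where $Z$ is a Gaussian field with mean $\overline Z$ and covariance
$\rho(\bx-\bx')$. We want to compute $\bbE[\cG(u)]$ for a bounded linear
functional $\cG$. The discretisation uses only the values of $Z$ at the
$M=(m_0+1)^d$ points $\bx_i$ of a uniform grid on $[0,1]^d$ with spacing
$h_0=1/m_0$. These are generated as
\begin{equation}\label{eq:factor}
 (Z(\bx_i))_{i=1}^M=B\bY+\overline{\bZ},\qquad
 BB^\top=R:=[\rho(\bx_i-\bx_j)]_{i,j=1}^M,
\end{equation}
where $\overline{\bZ}$ is the vector of means, $B$ is an $M\times s$ matrix and
$\bY$ is standard normal in $\bbR^s$. The FE solution $u_h$ thus defines a
function $F_h(\by):=\cG(u_h(\cdot,\by))$ of $s$ variables, and $s\to\infty$ as
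the grid is refined.

Let $\phi$ and $\Phi$ be the standard normal density and distribution function.
The integral $I_s(F):=\bbE[F(\bY)]$ is approximated by the randomly shifted
lattice rule
\begin{equation}\label{eq:rule}
 Q_{s,n}(\bz,\bDelta,F):=\frac1n\sum_{i=1}^n
 F\Big(\Phi^{-1}\Big(\mathrm{frac}\Big(\frac{i\bz}{n}+\bDelta\Big)\Big)\Big),
\end{equation}
in which $\Phi^{-1}$ and the fractional part act on each component, and
$\bDelta$ is uniform on $[0,1]^s$. Throughout, $n$ is a prime power and
$\bz\in\bbU_n^s$, where $\bbU_n:=\{1\le z<n:\gcd(z,n)=1\}$. We write
\[
 \err_n(\bz,F):=\sqrt{\bbE_{\bDelta}\big[|I_s(F)-Q_{s,n}(\bz,\bDelta,F)|^2\big]}.
\]

Put $b_j:=\max_i|B_{i,j}|$. The main theorem of \cite{GKNSS} says that if
$\|\bb\|_p:=(\sum_jb_j^p)^{1/p}$ is bounded uniformly in $s$ for some
$p\in(2/3,1)$, then a component-by-component (CBC) construction achieves
\begin{equation}\label{eq:old}
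 \err_n(\bz,F_h)\le C\,n^{-(1/p-1/2)}.
\end{equation}
For a Mat\'ern field of smoothness $\nu$ this leads to any order below
$\min(\nu/d,1)$, provided that $\nu>d/2$. The decay of the circulant eigenvalues
needed for this conclusion was a conjecture in \cite{GKNSS}. It was proved up to
a logarithmic factor in \cite{BGNS}, and it holds without that factor if the
covariance is periodised smoothly \cite{BCM,BGNS}.

Similar thresholds appear in the other QMC analyses of \eqref{eq:pde} that we
know. The rate \eqref{eq:old} was obtained for Karhunen--Lo\`eve expansions in
\cite{GKNSSS}. The recent dimension-independent bounds of Pan, Ouyang and He
\cite{POH} for scrambled nets also approach first order only when the influence
of the $j$th variable decays at least like $j^{-3/2}$. Kazashi \cite{Kaz} and
Herrmann and Schwab \cite{HS} exploit spatial localisation in an expansion
$Z=\sum_jY_j\psi_j$, through the condition
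\begin{equation}\label{eq:bcdm}
 \sup_{\bx}\sum_j\tau_j|\psi_j(\bx)|<\infty,\qquad
 \sum_j\tau_j^{-\kappa}<\infty
\end{equation}
of Bachmayr, Cohen, DeVore and Migliorati \cite{BCDM}. Their bounds need at
least $\kappa<2$ to improve on Monte Carlo, and they approach first order only
as $\kappa$ decreases to $2/3$. The wavelet expansions of Mat\'ern fields in
\cite{BCM} satisfy \eqref{eq:bcdm} for $\kappa>d/\nu$, so the condition
$\nu>d/2$ appears again. It excludes, for example, the exponential covariance
($\nu=1/2$) in every space dimension.

Our first result, Theorem~\ref{thm:global}, keeps the setting of \cite{GKNSS}
unchanged. If $\|\bb\|_p$ is uniformly bounded for \emph{some} $p<1$, then a CBC
construction of the same cost, with different weights, gives
\begin{equation}\label{eq:new1}
 \err_n(\bz,F_h)\le C_\delta\,n^{-1+\delta}
\end{equation}
for any prescribed $\delta>0$, with $C_\delta$ independent of $s$ and of the
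mesh. This covers $\nu>d/2$.

Our second and main result, Theorem~\ref{thm:local}, gives the same rate under a
H\"older version of \eqref{eq:bcdm} in which $\kappa$ is \emph{any} finite
number. In Theorem~\ref{thm:factor} we verify that condition for a multilevel
factorisation of the circulant matrix, which is applied in $\cO(M\log M)$
operations. As a consequence, for \emph{every} $\nu>0$ and for most generating
vectors,
\begin{equation}\label{eq:new2}
 \sqrt{\bbE_{\bDelta}\big[|\bbE[\cG(u)]-Q_{s,n}(\bz,\bDelta,F_h)|^2\big]}
 \le\varepsilon_h+C_\delta\,n^{-1+\delta},
\end{equation}
where $\varepsilon_h:=\|\cG(u)-\cG(u_h)\|_{L^2(\Omega)}$ is the spatial
discretisation error and $C_\delta$ is again independent of $s$ and of the mesh.
The number of PDE solves needed for accuracy $\varepsilon$ is therefore
essentially $\varepsilon^{-1}$, against $\varepsilon^{-2}$ for Monte Carlo.
Proposition~\ref{prop:lower} shows that no rule \eqref{eq:rule} has order
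greater than one. (For smooth fields, methods of other types do reach higher
orders, see \cite{DNSZ}.)

The closest precedent for \eqref{eq:new2} is the work of Ouyang, Dick and Ye
\cite{ODY} on stochastic differential equations with constant diffusion. Using
the local supports of the Brownian bridge basis and a tree expansion of the
Euler recursion, they obtain the rate $n^{-1+\delta}$ uniformly in the number of
time steps. Like them, we arrive at weights that are not explicit, and we
therefore use random generating vectors and the median idea of Goda and
L'Ecuyer \cite{GL}. An elliptic problem has no recursion in time to expand.
Every part of the domain interacts with every other part, through an operator
whose coefficient has unbounded contrast. We control these interactions by
adapting to the continuum an argument of Schild, Rao and Srivastava \cite{SRS}
on electrical flows in graphs.

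There are some limits to what is proved. For $\nu\le d/2$ we need the multilevel
factor, and we make no claim about the plain Fourier factor used in the
experiments of \cite{GKNSS}. In that range we bound the total error as in
\eqref{eq:new2}, but we do not show that the cubature error of $F_h$ continues
to decay at the same uniform rate once it is below $\varepsilon_h$. The
constants are not optimised, and we report no computations.

The paper is organised as follows. In \S\ref{sec:pde} we study the deterministic
problem, proving the localisation estimate in \S\ref{sec:loc} and the bound on
Taylor coefficients in \S\ref{sec:taylor}. The QMC analysis is in
\S\ref{sec:qmc}. The estimates \eqref{eq:new1} and \eqref{eq:new2} are proved in
\S\ref{sec:error}, and their hypotheses are checked for Mat\'ern fields in
\S\ref{sec:circ}.

\section{PDE formulation and analysis}\label{sec:pde}

After fixing the setting in \S\ref{sec:model}, we work towards
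Theorem~\ref{thm:taylor}. That theorem is needed for \eqref{eq:new2}, but not
for \eqref{eq:new1}.

\subsection{Weak formulation and discretisation}\label{sec:model}

Let $D\subseteq(0,1)^d$ be open, let $V:=H^1_0(D)$ with norm
$\|\nabla v\|_{L^2(D)}$, and let $f,\cG\in V'$. Functions in $V$ are extended by
zero. For a real $Z\in C([0,1]^d)$ put $a:=e^Z$ and
\[
 \scA(w,v):=\int a\,\nabla w\cdot\nabla v\rd\bx,\qquad \scA(w):=\scA(w,w).
\]
Let $u\in V$ solve $\scA(u,v)=\langle f,v\rangle$ for all $v\in V$, and write
$\cF(Z):=\cG(u)$. Our results on $\cF$ hold for every $d\ge1$ and need no
regularity of $\partial D$.

When we speak of the FE method, $D$ is a Lipschitz polytope with $d\le3$, and
$u_h$ is the continuous piecewise linear approximation of \cite[\S2.1]{GKNSS} on
a conforming simplicial mesh. There the integral of $a$ over an element is
replaced by a quadrature rule, with non-negative weights and exact for
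constants, applied to the multilinear interpolant of the grid values of $a$.
Estimates of the discretisation error can be found in \cite[\S2.2]{GKNSS}.

For $\setu\subseteq\{1:s\}:=\{1,\dots,s\}$ let
$\partial_\setu:=\prod_{j\in\setu}\partial/\partial y_j$. We shall use the
following bound, proved in \cite[\S3.2]{GKNSS} for any $B$ and any mesh:
\begin{equation}\label{eq:deriv}
 |\partial_\setu F_h(\by)|\le
 \|f\|_{V'}\|\cG\|_{V'}\,e^{\|\overline{\bZ}\|_\infty}\,
 |\setu|!\,\Big(\prod_{j\in\setu}\frac{b_j}{\log2}\Big)
 \exp\Big(\sum_{j=1}^sb_j|y_j|\Big).
\end{equation}

\subsection{Localisation of the gradient projection}\label{sec:loc}

Let $\ell\ge0$, and let $\cK_\ell$ be the partition of $[0,1)^d$ into dyadic
cubes of side $r=2^{-\ell}$. We write $K\sim K'$ if the closures of $K$ and $K'$
meet. For a cube $K$ with centre $\bx_K$, let $\widehat K$ be the concentric
open cube of side $3r$, and let $K^{(i)}$ be the closed ball of radius $ir/8$
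about $\bx_K$. We call $K^{(1)}$ the \emph{core} of $K$. Assume that
\begin{equation}\label{eq:osc}
 |Z(\bx)-Z(\bx')|\le1\qquad\text{whenever}\quad\|\bx-\bx'\|_\infty\le r .
\end{equation}
We extend $Z$ to $\bbR^d$ by its value at the nearest point of $[0,1]^d$, which
preserves \eqref{eq:osc}. In this subsection the constants $C,c,c_0>0$ depend
only on $d$. In particular they do not depend on the contrast $\max a/\min a$,
which can be as large as $\exp(2^\ell)$.

A function $v\in H^1(O)$ is a \emph{subsolution} in the open set $O$ if
$\scA(v,\varphi)\le0$ for all $0\le\varphi\in C_c^\infty(O)$, and a
\emph{supersolution} if $-v$ is a subsolution. We use five standard facts.
\begin{enumerate}
\item[(F1)] A non-negative subsolution in a ball of radius at most $r$ is
 bounded, on the concentric ball of half the radius, by $C$ times its mean over
 the whole ball.
\item[(F2)] A non-negative supersolution in such a ball is bounded below, on the
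 concentric ball of $3/4$ the radius, by $c$ times its mean over that smaller
 ball.
\item[(F3)] If $v\in H^1(\bbR^d)$ and $|v|\le|w|$ for some $w\in V$, then
 $v\in V$.
\item[(F4)] Let $w\in H^1(O)$. If $\scA(w,v)=0$ for every $v\in H^1(O)$ with
 compact support in $O$ and $|v|\le|w|$, then $|w|$ is a subsolution in $O$.
\item[(F5)] If $\scA(w,\chi^2w)=0$, then
 $\int a\chi^2|\nabla w|^2\le4\int aw^2|\nabla\chi|^2$.
\end{enumerate}
The first two are local boundedness and the weak Harnack inequality
\cite[Chapter~4]{HL}; for $d\le2$ one may add dummy variables. Their constants
depend only on $d$ because of \eqref{eq:osc}. For (F3) see
\cite[Chapter~1]{HKM}. To obtain (F4), test with $\varphi\min(w_\pm/t,1)$ and
let $t\to0$. The Caccioppoli inequality (F5) follows from the product rule and
Cauchy--Schwarz. Pointwise inequalities are understood almost everywhere.

We first apply (F5) to many functions at once.

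\begin{lemma}\label{lem:HS}
Let $E$ be $K$ or $\widehat K$ for some $K\in\cK_\ell$. Let
$\chi:\bbR^d\to[0,1]$ be Lipschitz with $|\nabla\chi|\le8/r$, and suppose that
the open $r/8$-neighbourhood $O$ of $\operatorname{supp}\nabla\chi$ lies in $E$.
Let $w_1,\dots,w_k\in V$ be such that, for every $w=\sum_it_iw_i$ with
$\sum_it_i^2=1$, the function $|w|$ is a subsolution in $O$ and
\[
 \scA(w,\chi^2w)=0,\qquad
 \int_{E\cup\operatorname{supp}\chi}a|\nabla w|^2\le1 .
\]
Then $\sum_{i=1}^k\int a\chi^2|\nabla w_i|^2\le C$.
\end{lemma}

\begin{proof}
Hypothesis and conclusion are invariant under orthogonal transformations of
$(w_1,\dots,w_k)$, so we may assume that $w_2,\dots,w_k$ have mean zero on $E$.
For a combination $w$ of these with a unit coefficient vector, (F1) and the
Poincar\'e inequality on $E$ give $aw^2\le Cr^{2-d}$ on
$\operatorname{supp}\nabla\chi$. Taking the supremum over a countable dense set
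of unit vectors, we get $a\sum_{i\ge2}w_i^2\le Cr^{2-d}$ there. By (F5), the
terms with $i\ge2$ add up to at most $Cr^{2-d}r^{-2}|E|\le C$. The term $i=1$ is
at most one.
\end{proof}

Let $P$ be the orthogonal projection of $L^2(D)^d$ onto
$\{a^{1/2}\nabla v:v\in V\}$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the
inner product and norm of $L^2(D)^d$. For operators, $\|\cdot\|$ and
$\|\cdot\|_{\HS}$ are the operator and Hilbert--Schmidt norms, and $\one_K$
denotes multiplication by the indicator function of $K$. Define the matrix
$\cM^{(\ell)}$, indexed by $K,K'\in\cK_\ell$, by
\[
 \cM^{(\ell)}_{K,K'}:=
 \begin{cases}
  \|\one_KP\one_{K'}\|_{\HS}&\text{if } K\not\sim K',\\
  0&\text{if } K\sim K'.
 \end{cases}
\]

For a weighted graph with $m$ vertices, it is shown in \cite{SRS} that the
entrywise absolute value of the corresponding projection matrix has norm
$\cO(\log^2m)$. The next theorem is a continuum counterpart. The greedy
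elimination in its proof, and the use of the level sets of hitting
probabilities, come from \cite{SRS}. The additional difficulty is that removing
one core releases an infinite-dimensional space of functions, where removing one
vertex releases a single function. Steps 4 and 5 deal with this. The use of
Caccioppoli's inequality to compress interactions between separated sets is
familiar from \cite{BH}.

\begin{theorem}\label{thm:loc}
Under \eqref{eq:osc}, the entries of $\cM^{(\ell)}$ are at most $C$, and its
spectral norm is at most $C(1+\ell)^2$.
\end{theorem}

\begin{proof}
\emph{Step 1: reduction to operator norms.}
Let $K\not\sim K'$, and let $\be_1,\dots,\be_k\in L^2(D)^d$ be orthonormal and
supported in $K'$. Define $w_i\in V$ by $a^{1/2}\nabla w_i=P\be_i$. Then
$\scA(w_i,v)=0$ for all $v\in V$ supported in $\widehat K$. By (F3) and (F4) we
can apply Lemma~\ref{lem:HS} to the functions
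$w_i/\|\one_{\widehat K}P\one_{K'}\|$, with $E=\widehat K$ and
$\chi=(1-8\operatorname{dist}(\cdot,K)/r)_+$. This gives
\[
 \cM^{(\ell)}_{K,K'}\le C\|\one_{\widehat K}P\one_{K'}\|
 \le C\sum_{K''\sim K}\|\one_{K''}P\one_{K'}\| ,
\]
which is trivially true if the normalising factor vanishes. The bound on the
entries follows. It remains to bound the spectral norm of the symmetric
non-negative matrix $(\|\one_KP\one_{K'}\|)_{K,K'}$. So we fix $\omega_K\ge0$
with $\sum_K\omega_K^2=1$, introduce the seminorm
\[
 |T|_\omega:=\sum_{K,K'\in\cK_\ell}\omega_K\omega_{K'}\|\one_KT\one_{K'}\|,
\]
and prove that $|P|_\omega\le C(1+\ell)^2$.

For $S\subseteq\cK_\ell$ let $V_S$ consist of the functions in $V$ that vanish
on the cores of all cubes in $S$. Let $P_S$ be the orthogonal projection onto
$a^{1/2}\nabla V_S$, so that $P=P_\emptyset$. We begin with $S=\cK_\ell$ and
remove one cube at a time.

\emph{Step 2: all cores present.}
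We use an exponential weight, as in \cite{CT}. Let $\be$ be a unit vector
supported in $K'$, let $a^{1/2}\nabla w=P_{\cK_\ell}\be$ with
$w\in V_{\cK_\ell}$, and put $\chi:=\exp(c\operatorname{dist}(\cdot,K')/r)$ with
$c\le1$. Since $\chi=1$ on $K'$, we have
$\scA(w,\chi^2w)=(\be,P_{\cK_\ell}\be)\le1$. Since $w$ vanishes on every core,
the Poincar\'e inequality on each cube gives
$\int a\chi^2w^2\le Cr^2\int a\chi^2|\nabla w|^2$. Hence
\[
 \int a\chi^2|\nabla w|^2\le1+\frac{2c}{r}\int a\chi^2|w||\nabla w|
 \le1+Cc\int a\chi^2|\nabla w|^2 .
\]
For small $c$ this yields
$\|\one_KP_{\cK_\ell}\one_{K'}\|\le2\exp(-c\operatorname{dist}(K,K')/r)$. These
numbers have bounded row and column sums, so $|P_{\cK_\ell}|_\omega\le C$.

\emph{Step 3: equilibrium potentials.}
Let $S\ne\emptyset$ and $U:=(-1,2)^d$. For $K\in S$ let $g_K$ minimise $\scA$
among the functions in $H_0^1(U)$ that equal $1$ on $K^{(1)}$ and $0$ on the
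other cores of $S$. Then
\begin{equation}\label{eq:harm}
 \scA(g_K,v)=0\quad\text{for all $v\in H^1_0(U)$ vanishing on the cores of $S$.}
\end{equation}
By linearity, $\sum_{K\in S}g_K$ is the minimiser with value $1$ on all these
cores. Truncation to $[0,1]$ does not increase $\scA$, so $g_K\ge0$ and
$\sum_{K\in S}g_K\le1$.

By (F4), $1-g_K$ is a subsolution in the interior of $K$. Applying (F2) to $g_K$
in $K^{(4)}$ gives
\begin{equation}\label{eq:harnack}
 g_K\ge c_0\quad\text{on }K^{(3)} .
\end{equation}
Also by (F4), $g_K$ is a subsolution in $U\setminus K^{(1)}$. Let $\pi_{K,K'}$
be the essential supremum of $g_K$ on $K'\in\cK_\ell$. For $K\ne K'$, (F1) bounds
$\pi_{K,K'}$ by $C$ times the mean of $g_K$ over $\widehat{K'}$. Therefore
\begin{equation}\label{eq:sumpi}
 \sum_{K\in S}\pi_{K,K'}\le C\qquad\text{for every }K'\in\cK_\ell .
\end{equation}

\emph{Step 4: a pointwise majorant.}
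Fix $K\in S$, and write $g:=g_K$ and $\gamma:=\scA(g)>0$. Let $X$ be the
$\scA$-orthogonal complement of $V_S$ in $V_{S\setminus\{K\}}$. We claim that
\begin{equation}\label{eq:major}
 |w|\le C\gamma^{-1/2}g\quad\text{outside }K^{(2)},
 \qquad\text{for all $w\in X$ with }\scA(w)=1 .
\end{equation}
Let $\chi$ equal $0$ on $K^{(2)}$ and $1$ outside $K^{(3)}$, and be radially
linear in between. Let $\overline w$ be the mean of $w$ over $K$. The function
$w-(1-\chi)(w-\overline w)$ equals $\overline w$ on $K^{(1)}$ and vanishes on
the other cores of $S$. By the Poincar\'e inequality its energy is at most $C$.
The minimality of $g$ then gives $\gamma\overline w^2\le C$. It also gives
$\gamma\le\scA(1-\chi)\le Ca(\bx_K)r^{d-2}$. Using the Poincar\'e inequality once
more,
\[
 \frac{\gamma}{|K|}\int_Kw^2
 =\gamma\overline w^2+\frac{\gamma}{|K|}\int_K(w-\overline w)^2\le C .
\]
By (F3) and (F4), $|w|$ is a subsolution outside $K^{(1)}$. Hence (F1) and
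\eqref{eq:harnack} show that $|w|\le tg$ on $K^{(3)}\setminus K^{(2)}$, with
$t=C\gamma^{-1/2}$.

For either sign, the function $v:=\chi\,(\pm w-tg)_+$ belongs to $V_S$ by (F3).
It vanishes on $K^{(3)}$ and equals $(\pm w-tg)_+$ outside $K^{(2)}$. So
$\scA(v)=\scA(\pm w-tg,v)$, and this is zero by \eqref{eq:harm} and the
definition of $X$. Thus $v=0$, which proves \eqref{eq:major}.

\emph{Step 5: removing one core.}
Let $w_1,\dots,w_k$ be $\scA$-orthonormal in $X$, and put
$\sigma:=a\sum_i|\nabla w_i|^2$. Lemma~\ref{lem:HS}, with $E=K$ and the function
$\chi$ of Step~4, gives $\int_{D\setminus K}\sigma\le C$. Taking a supremum over
unit combinations in \eqref{eq:major}, we also get
$\sum_iw_i^2\le Cg^2/\gamma$ outside $K^{(2)}$.

Put $\eta:=2^{-\ell d}$ and $\theta:=((g+\eta)^{-1/2}-c_0^{-1/2})_+$. This
function is bounded, has a square integrable gradient, and vanishes on $K^{(3)}$
by \eqref{eq:harnack}. Each $w_i$ is bounded outside $K^{(2)}$, so
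$\theta^2w_i\in H^1(\bbR^d)$, and then $\theta^2w_i\in V_S$ by (F3). Now (F5)
gives
\[
 \int\theta^2\sigma\le\frac C\gamma\int a\,g^2\,\frac{|\nabla g|^2}{(g+\eta)^3}
 \le\frac C\gamma\int a\,\frac{|\nabla g|^2}{g+\eta}=C\log(1+1/\eta).
\]
The equality is \eqref{eq:harm} with $v=\log(1+g/\eta)-g\log(1+1/\eta)$. Since
$(g+\eta)^{-1}\le2\theta^2+2/c_0$, we obtain
\[
 \int_{D\setminus K}\frac{\sigma}{g+\eta}\le C(1+\ell).
\]
The operator $\Pi_K:=P_{S\setminus\{K\}}-P_S$ is the orthogonal projection onto
$a^{1/2}\nabla X$. As the $w_i$ exhaust an orthonormal basis of $X$, the
integral $\int_{K'}\sigma$ increases to $\|\one_{K'}\Pi_K\|_{\HS}^2$. For $K'=K$
we simply use $\|\one_K\Pi_K\|\le1=\pi_{K,K}$. It follows that
\[
 \sum_{K'\in\cK_\ell}\frac{\|\one_{K'}\Pi_K\|^2}{\pi_{K,K'}+\eta}\le C(1+\ell),
\]
and so, by Cauchy--Schwarz,
\begin{equation}\label{eq:onecore}
 |\Pi_K|_\omega\le\Big(\sum_{K'}\omega_{K'}\|\one_{K'}\Pi_K\|\Big)^2
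 \le C(1+\ell)\sum_{K'}\omega_{K'}^2(\pi_{K,K'}+\eta).
\end{equation}

\emph{Step 6: the order of removal.}
Sum \eqref{eq:onecore} over $K\in S$, using \eqref{eq:sumpi} and $\eta|S|\le1$.
We find that some $K\in S$ has $|\Pi_K|_\omega\le C(1+\ell)/|S|$. Remove this
cube and repeat until $S$ is empty. Together with Step~2 this gives
\[
 |P|_\omega\le C+C(1+\ell)\sum_{k=1}^{2^{\ell d}}\frac1k\le C(1+\ell)^2 .
 \qedhere
\]
\end{proof}

\subsection{Absolute summability of Taylor coefficients}\label{sec:taylor}

Fix $\beta\in(0,1]$. For $\bphi=(\varphi_1,\dots,\varphi_s):[0,1]^d\to\bbR^s$
let
\[
 \|\bphi\|_\beta:=\sup_{\bx}\sum_{j=1}^s|\varphi_j(\bx)|
 +\sup_{\bx\ne\bx'}\sum_{j=1}^s
 \frac{|\varphi_j(\bx)-\varphi_j(\bx')|}{\|\bx-\bx'\|_\infty^\beta}.
\]
For a scalar function this is the usual H\"older norm. Conditions like
\eqref{eq:bcdm} are used in \cite{BCDM} to prove weighted $\ell^2$ bounds for
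the derivatives of $u$. For a linear functional of $u$ we obtain an $\ell^1$
bound.

\begin{theorem}\label{thm:taylor}
There is a constant $C_1\ge4$, depending only on $d$ and $\beta$, with the
following property. If $\|Z\|_\beta\le H$ and
$\|\bphi\|_\beta\le1/(C_1\log^2(e+H))$, then for $\bzeta\in[-1,1]^s$
\[
 \cF(Z+\bzeta\cdot\bphi)=\sum_{\bsm\in\mathbb N_0^s}t_{\bsm}\bzeta^{\bsm},
 \qquad\text{with}\quad
 \sum_{\bsm}|t_{\bsm}|\le2e^H\|f\|_{V'}\|\cG\|_{V'} .
\]
\end{theorem}

\begin{proof}
Here $C$ depends only on $d$ and $\beta$. Put
$\varepsilon:=\|\bphi\|_\beta\le1/4$. Let $\ell_0\ge0$ be the least integer with
$H2^{-\beta\ell_0}\le1$. Then \eqref{eq:osc} holds on every level
$\ell\ge\ell_0$, and $1+\ell_0\le C\log(e+H)$.

\emph{Step 1: a Neumann series.}
Let $u^*\in V$ solve $\scA(u^*,v)=\cG(v)$ for all $v\in V$. Put
$\bff:=a^{1/2}\nabla u$ and $\bg:=a^{1/2}\nabla u^*$, so that
$\|\bff\|\,\|\bg\|\le e^H\|f\|_{V'}\|\cG\|_{V'}$. Let
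$W:=\exp(\bzeta\cdot\bphi)-1$, and let $\widetilde u$ be the solution for the
coefficient $a(1+W)$. The weak form says that
$(I+PW)\,a^{1/2}\nabla\widetilde u=\bff$. Since $|W|\le2\varepsilon\le1/2$,
\begin{equation}\label{eq:neumann}
 \cF(Z+\bzeta\cdot\bphi)=\sum_{k\ge0}(-1)^k\big(\bg,(PW)^k\bff\big).
\end{equation}
With the inner product extended bilinearly, the series converges uniformly on
the closed complex unit polydisc.

Let $\cW$ be the Banach algebra of power series in $\bzeta$, normed by the sum
of the absolute values of the coefficients. The exponential series gives
\[
 \|W(\bx)\|_{\cW}\le2\varepsilon,\qquad
 \|W(\bx)-W(\bx')\|_{\cW}\le2\varepsilon\|\bx-\bx'\|_\infty^\beta .
\]
Let $W^\ell$ equal $W(\bx_K)$ on each $K\in\cK_\ell$, and fix $J\ge\ell_0$. Then
$W^J=\sum_{i=\ell_0}^JW_i$, where $W_{\ell_0}:=W^{\ell_0}$ and
$W_i:=W^i-W^{i-1}$ for $i>\ell_0$. Each $W_i$ is constant on the cubes of
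$\cK_i$, and $\|W_i(\bx)\|_{\cW}\le2\varepsilon\,2^{-\beta(i-\ell_0)}$.

\emph{Step 2: a multiscale norm.}
For a series $\bv=\sum_{\bsm}\bv_{\bsm}\bzeta^{\bsm}$ with coefficients in
$L^2(D)^d$ and $\sum_{\bsm}\|\bv_{\bsm}\|<\infty$, define
\[
 \cN_\ell(\bv):=\bigg(\sum_{K\in\cK_\ell}
 \Big(\sum_{\bsm}\|\one_K\bv_{\bsm}\|\Big)^2\bigg)^{1/2},
 \qquad
 \cN(\bv):=\inf\sum_{\ell=\ell_0}^J\mu_\ell\,\cN_\ell(\bv^\ell).
\]
Here $\mu_\ell:=2^{\beta(\ell-\ell_0)/2}$, and the infimum is over all
decompositions $\bv=\sum_{\ell=\ell_0}^J\bv^\ell$. By Minkowski's inequality,
$\cN_\ell(\bv)$ is non-increasing in $\ell$. By Cauchy--Schwarz,
$\sum_{\bsm}|(\bg,\bv_{\bsm})|\le\|\bg\|\,\cN_\ell(\bv)$ for every $\ell$. Hence
\begin{equation}\label{eq:ends}
 \|(\bg,\bv)\|_{\cW}\le\|\bg\|\,\cN(\bv),\qquad
 \cN(\bff)\le\cN_{\ell_0}(\bff)=\|\bff\| .
\end{equation}
To show that a linear map $T$ has norm at most $t$ with respect to $\cN$, it is
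enough to check that $\cN(T\bv)\le t\mu_\ell\cN_\ell(\bv)$ for each
$\ell_0\le\ell\le J$.

\emph{Step 3: multiplication by $W^J$.}
Let $\ell':=\max(i,\ell)$. Since $W_i$ is constant on the cubes of $\cK_{\ell'}$
and $\mu_{\ell'}\le\mu_i\mu_\ell$,
\[
 \cN(W_i\bv)\le\mu_{\ell'}\cN_{\ell'}(W_i\bv)
 \le2\varepsilon\,2^{-\beta(i-\ell_0)}\mu_i\,\mu_\ell\,\cN_\ell(\bv).
\]
Summing over $i$ gives $\cN(W^J\bv)\le C\varepsilon\,\cN(\bv)$.

\emph{Step 4: the projection.}
A Hilbert--Schmidt bound lets us pass from a fine norm $\cN_\ell$ back to a
coarser one. Indeed, let $T$ be an operator on $L^2(D)^d$, let $i\le\ell$, and
let $K,K'\in\cK_i$. With $K''$ running through the cubes of $\cK_\ell$ inside
$K'$,
\begin{align*}
 \sum_{\bsm}\|\one_KT\one_{K'}\bv_{\bsm}\|
 &\le\sum_{K''}\|\one_KT\one_{K''}\|_{\HS}\sum_{\bsm}\|\one_{K''}\bv_{\bsm}\|\\
 &\le\|\one_KT\one_{K'}\|_{\HS}\;\cN_\ell(\one_{K'}\bv).
\end{align*}
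Since $\sum_{K'}\cN_\ell(\one_{K'}\bv)^2=\cN_\ell(\bv)^2$, it follows that
\begin{equation}\label{eq:coarsen}
 \cN_i(T\bv)\le
 \big\|\big(\|\one_KT\one_{K'}\|_{\HS}\big)_{K,K'\in\cK_i}\big\|_2\;\cN_\ell(\bv),
\end{equation}
where $\|\cdot\|_2$ is the spectral norm.

Let $A_i$ be the sum of $\one_KP\one_{K'}$ over all pairs $K\sim K'$ in $\cK_i$,
and split $P$ according to the range of the interaction:
\[
 P=A_\ell+\sum_{i=\ell_0+1}^{\ell}(A_{i-1}-A_i)+(P-A_{\ell_0}).
\]
Since $\|P\|\le1$, we have $\cN_\ell(A_\ell\bv)\le3^d\cN_\ell(\bv)$. Next,
$A_{i-1}-A_i$ is the sum of $\one_KP\one_{K'}$ over those pairs $K\not\sim K'$
in $\cK_i$ whose parents are adjacent. Each cube has at most $6^d$ such
partners. So \eqref{eq:coarsen} and the bound on the entries in
Theorem~\ref{thm:loc} give $\cN_i((A_{i-1}-A_i)\bv)\le C\cN_\ell(\bv)$. Finally,
\eqref{eq:coarsen} and the bound on the spectral norm in Theorem~\ref{thm:loc}
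give $\cN_{\ell_0}((P-A_{\ell_0})\bv)\le C(1+\ell_0)^2\cN_\ell(\bv)$. Therefore
\[
 \cN(P\bv)\le C\Big(\sum_{i=\ell_0}^\ell\mu_i+(1+\ell_0)^2\Big)\cN_\ell(\bv)
 \le C(1+\ell_0)^2\mu_\ell\,\cN_\ell(\bv).
\]

\emph{Step 5: conclusion.}
By Steps 3 and 4, the norm of $PW^J$ with respect to $\cN$ is at most
$C\varepsilon\log^2(e+H)$. We choose $C_1$ so that this is at most $1/2$. By
\eqref{eq:ends}, the series \eqref{eq:neumann} with $W^J$ in place of $W$ then
has $\cW$-norm at most $2\|\bg\|\,\|\bff\|$, for every $J$. As $J\to\infty$ these
functions converge to \eqref{eq:neumann} uniformly on the polydisc. Their Taylor
coefficients therefore converge, and Fatou's lemma finishes the proof.
\end{proof}

\section{QMC error analysis}\label{sec:qmc}

The analysis in \cite{GKNSS,GKNSSS} bounds the error by the product of a worst
case error and a weighted Sobolev norm. Each factor is a sum over sets of
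variables, and the decay of the $b_j$ has to be shared between the two. Under a
random shift, however, different Fourier modes of a given integrand produce
uncorrelated errors. If we estimate these modes individually, only one sum has
to converge.

\subsection{An abstract criterion and outline of the proof}\label{sec:abstract}

Fix $\delta\in(0,1/2]$ and put
\[
 q:=\frac1{1-\delta},\qquad \alpha:=1-\frac\delta2,\qquad
 A:=\frac{2}{1-2^{1-q\alpha}}\sum_{k\ge1}k^{-q\alpha},\qquad
 \phi_\delta(y):=e^{-\delta y^2/4}.
\]
Then $1<q\le2$, $q\alpha>1$, $1\le A<\infty$ and $\phi\le\phi_\delta$. For $F$
square integrable with respect to the Gaussian measure, let $\widehat F(\bk)$,
$\bk\in\bbZ^s$, be the Fourier coefficients of $F\circ\Phi^{-1}$ on the unit
cube. Parseval's identity in $\bDelta$ gives the well-known formula
(see \cite{LL})
\begin{equation}\label{eq:parseval}
 \err_n(\bz,F)^2=\sum_{\bk\ne\bzero,\ n\mid\bk\cdot\bz}|\widehat F(\bk)|^2 .
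\end{equation}
We call non-negative weights $(\gamma_\setu)$ \emph{admissible} for $F$ if
\[
 |\widehat F(\bk)|\le w(\bk):=\gamma_\setu\prod_{j\in\setu}|k_j|^{-\alpha}
 \qquad\text{for all }\bk\ne\bzero,\quad\text{where }\setu=\{j:k_j\ne0\}.
\]
Let $T_j(z_1,\dots,z_j)$ be the sum of $w(\bk)^2$ over those $\bk$ with
$n\mid\bk\cdot\bz$ whose last non-zero component is $k_j$. The CBC algorithm
chooses $z_j\in\bbU_n$ to minimise $T_j$, successively for $j=1,\dots,s$. The
next theorem is proved by the standard averaging argument for lattice rules
(see \cite{DKS}).

\begin{theorem}\label{thm:abstract}
If $(\gamma_\setu)$ is admissible for $F$, then the CBC vector satisfies
\[
 \err_n(\bz,F)\le\Big(\frac2n\Big)^{1-\delta}
 \sum_{\setu\subseteq\{1:s\}}A^{|\setu|}\gamma_\setu .
\]
The same bound holds for the average of $\err_n(\bz,F)$ over all
$\bz\in\bbU_n^s$.
\end{theorem}

\begin{proof}
By \eqref{eq:parseval} and $q\le2$ we have
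$\err_n(\bz,F)^q\le\sum_jT_j^{q/2}$. Fix $z_1,\dots,z_{j-1}$ and a vector $\bk$
whose last non-zero component is $k_j$. At most $\gcd(k_j,n)$ values of $z_j$
satisfy $n\mid\bk\cdot\bz$. Since $n$ is a prime power, $|\bbU_n|\ge n/2$ and
\[
 \sum_{k\ne0}\gcd(k,n)\,|k|^{-q\alpha}
 \le\sum_{m\mid n}m^{1-q\alpha}\sum_{k\ne0}|k|^{-q\alpha}\le A .
\]
Using $(\sum w(\bk)^2)^{q/2}\le\sum w(\bk)^q$, we obtain
\[
 \frac1{|\bbU_n|}\sum_{z_j\in\bbU_n}T_j^{q/2}
 \le\frac2n\sum_{\max\setu=j}A^{|\setu|}\gamma_\setu^q .
\]
The minimum over $z_j$ is no larger than the average. Now sum over $j$ and use
$\sum_\setu A^{|\setu|}\gamma_\setu^q\le(\sum_\setu A^{|\setu|}\gamma_\setu)^q$.
For the average over $\bz$, also apply Jensen's inequality.
\end{proof}

Admissible weights are obtained by integration by parts. For related estimates
of Fourier coefficients of unbounded integrands, see \cite{Liu}.

\begin{lemma}\label{lem:fourier}
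Let $F$ be smooth, and suppose that all $\partial_\setu F$ grow at most
exponentially. Then the weights
\[
 \Gamma_\setu(F):=\int_{\bbR^s}|\partial_\setu F(\by)|
 \prod_{j\in\setu}\phi_\delta(y_j)\prod_{j\notin\setu}\phi(y_j)\rd\by
\]
are admissible for $F$.
\end{lemma}

\begin{proof}
For an integer $k\ne0$, the function $e^{-2\pi\ri k\Phi(y)}\phi(y)$ has the
primitive $\int_0^{\Phi(y)}e^{-2\pi\ri kv}\rd v$. The integral over $[0,1]$
vanishes, so the modulus of this primitive is at most
\[
 \min\big(|k|^{-1},\Phi(-|y|)\big)
 \le|k|^{-\alpha}\big(e^{-y^2/2}\big)^{1-\alpha}=|k|^{-\alpha}\phi_\delta(y).
\]
Write $\widehat F(\bk)$ as an integral over $\bbR^s$ and integrate by parts once
in each $y_j$ with $k_j\ne0$. The boundary terms vanish by the growth
assumption.
\end{proof}

Our task is thus to bound $\sum_\setu A^{|\setu|}\Gamma_\setu$ independently of
$s$. For \eqref{eq:new1} this follows directly from \eqref{eq:deriv}. For
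\eqref{eq:new2} we proceed in three steps.
\begin{enumerate}
\item We integrate the local estimate of Theorem~\ref{thm:taylor} over $\bbR^s$,
 which bounds the sum for the exact solution (Theorem~\ref{thm:reg}).
\item We apply this to the conditional expectation of $\cG(u)$ given $\bY$,
 which lies within $\varepsilon_h$ of $F_h$ (Theorem~\ref{thm:local}).
\item We construct a factor $B$ that satisfies the hypotheses for every $\nu>0$
 (Theorem~\ref{thm:factor}).
\end{enumerate}

\subsection{Regularity of the integrand}\label{sec:reg}

Let $\psi_1,\dots,\psi_s$ be real functions on $[0,1]^d$. We assume that there
are numbers $\tau_j\ge1$ with
\begin{equation}\label{eq:L}
 \|(\tau_1\psi_1,\dots,\tau_s\psi_s)\|_\beta\le C_0,\qquad
 \sum_{j=1}^s\tau_j^{-\kappa}\le C_0,
\end{equation}
for some $\beta\in(0,1]$, $\kappa\in[1,\infty)$ and $C_0\ge1$. The exponent
$\beta$ may be arbitrarily small and $\kappa$ arbitrarily large.

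\begin{theorem}\label{thm:reg}
Assume \eqref{eq:L}, let $\|Z_0\|_\beta<\infty$, and put
$F^{Z_0}(\by):=\cF(Z_0+\sum_jy_j\psi_j)$. Then $F^{Z_0}$ satisfies the
hypotheses of Lemma~\ref{lem:fourier}, and
\[
 \sum_{\setu\subseteq\{1:s\}}A^{|\setu|}\Gamma_\setu(F^{Z_0})
 \le C\,e^{2\|Z_0\|_\beta}\,\|f\|_{V'}\|\cG\|_{V'},
\]
where $C$ depends only on $d$, $\beta$, $\kappa$, $C_0$ and $\delta$.
\end{theorem}

\begin{proof}
We may assume $\|f\|_{V'}=\|\cG\|_{V'}=1$. Divide $\bbR^s$ into the shells
\[
 \cY_t:=\Big\{\by:\ t-1\le\max_j|y_j|/\tau_j<t\Big\},\qquad t=1,2,\dots.
\]
For fixed $t$ put
\[
 H_t:=\|Z_0\|_\beta+C_0(t+1),\qquad
 r_j:=\frac{\tau_j}{2C_0C_1\log^2(e+H_t)}\le\tau_j .
\]
Tile the $j$th axis by the intervals $[(2k-1)r_j,(2k+1)r_j]$, $k\in\bbZ$, and
tile $\bbR^s$ by the products of these intervals.

Consider a box $\mathcal I=\prod_jI_j$ of this tiling that meets $\cY_t$. Its
centre $\by^0$ satisfies $|y_j^0|\le(t+1)\tau_j$, so
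$\|Z_0+\sum_jy^0_j\psi_j\|_\beta\le H_t$. Theorem~\ref{thm:taylor} applies at
this field with $\varphi_j=2r_j\psi_j$. In the variables
$\zeta_j=(y_j-y_j^0)/(2r_j)$ the box is $[-1/2,1/2]^s$, and on it
$|\zeta_j^m|\le2^{-m}$ and $r_j|\partial\zeta_j^m/\partial y_j|\le m2^{-m}$.
Since $(1+m)2^{-m}\le1$ for all integers $m\ge0$, we get
\begin{equation}\label{eq:box}
 \sum_\setu\Big(\prod_{j\in\setu}r_j\Big)\sup_{\mathcal I}|\partial_\setu F^{Z_0}|
 \le\sum_{\bsm}|t_{\bsm}|\prod_{j=1}^s(1+m_j)2^{-m_j}\le2e^{H_t}.
\end{equation}
In particular $F^{Z_0}$ is smooth and the $\partial_\setu F^{Z_0}$ grow at most
exponentially.

Put $\lambda:=2C_0+1$ and $\omega_j(y):=\exp(\lambda(|y|-\tau_j)_+)$. On $\cY_t$
we have $\prod_j\omega_j(y_j)\ge e^{\lambda(t-2)}$, because $\tau_j\ge1$. Insert
this inequality in the integrals, use \eqref{eq:box} on each box that meets
$\cY_t$, and then extend the sum to all boxes. The contribution of $\cY_t$ to
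$\sum_\setu A^{|\setu|}\Gamma_\setu(F^{Z_0})$ is then at most
\begin{equation}\label{eq:shell}
 2e^{H_t-\lambda(t-2)}\prod_{j=1}^s\Sigma_j,\qquad
 \Sigma_j:=\sum_I\max\Big(\int_I\omega_j\phi,\ \frac A{r_j}\int_I\omega_j\phi_\delta\Big),
\end{equation}
where $I$ runs through the intervals on the $j$th axis.

Let $r_*:=A\int_\bbR e^{\lambda|y|}\phi_\delta(y)\rd y$, so that $r_*\ge A$.
Suppose first that $r_j\ge r_*$. Since $\omega_j=1$ on $[-r_j,r_j]$, that
interval contributes at most $1$ to $\Sigma_j$. The others together contribute
at most $\int_{|y|\ge r_j}e^{\lambda|y|}\phi_\delta(y)\rd y\le Cr_j^{-\kappa}$.
If instead $r_j<r_*$, then $\Sigma_j\le r_*+r_*/r_j\le Cr_j^{-\kappa}$. In both
cases $\Sigma_j\le1+Cr_j^{-\kappa}$, and so \eqref{eq:L} gives
\begin{equation}\label{eq:prod}
 \prod_{j=1}^s\Sigma_j\le\exp\big(C\log^{2\kappa}(e+H_t)\big)\le C'e^{H_t}.
\end{equation}
By the choice of $\lambda$, the bound \eqref{eq:shell} is at most
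$Ce^{2\|Z_0\|_\beta-t}$. Summing over $t$ completes the proof.
\end{proof}

Inequality \eqref{eq:prod} explains the effort spent on Theorem~\ref{thm:loc}.
If the radius in Theorem~\ref{thm:taylor} decreased like a fixed power of $H$
instead of logarithmically, this argument would fail for large $\kappa$, that
is, for rough fields.

\subsection{Error estimates}\label{sec:error}

We begin with the improvement of \eqref{eq:old} under its original hypothesis.

\begin{theorem}\label{thm:global}
Let $B$ be any factor in \eqref{eq:factor} with $\|\bb\|_p\le C_0$ for some
$p\in(0,1)$, and let $\delta\in(0,1/2]$. Construct $\bz$ by the CBC algorithm of
\S\ref{sec:abstract} with the weights
\begin{equation}\label{eq:pod}
 \gamma_\setu:=|\setu|!\prod_{j\in\setu}(c_*b_j),\qquad
 c_*:=\frac1{\log2}\int_\bbR e^{C_0|y|}\phi_\delta(y)\rd y .
\end{equation}
Then
\[
 \err_n(\bz,F_h)\le C\,e^{\|\overline{\bZ}\|_\infty}\|f\|_{V'}\|\cG\|_{V'}\;
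 n^{-1+\delta},
\]
where $C$ depends only on $p$, $C_0$ and $\delta$.
\end{theorem}

\begin{proof}
We have $\sum_jb_j\le C_0$ and
$\int e^{b|y|}\phi(y)\rd y=2\Phi(b)e^{b^2/2}\le e^{b+b^2/2}$ for $b\ge0$. So
\eqref{eq:deriv} gives
\[
 \Gamma_\setu(F_h)\le
 e^{C_0+C_0^2/2}\,e^{\|\overline{\bZ}\|_\infty}\|f\|_{V'}\|\cG\|_{V'}\,\gamma_\setu .
\]
A common factor in the weights does not affect the CBC algorithm. By
Lemma~\ref{lem:fourier} and Theorem~\ref{thm:abstract}, it remains to note that
\[
 \Big(\sum_\setu A^{|\setu|}\gamma_\setu\Big)^p
 \le\sum_{k\ge0}(k!)^p(Ac_*)^{pk}\sum_{|\setu|=k}\prod_{j\in\setu}b_j^p
 \le\sum_{k\ge0}\frac{(Ac_*C_0)^{pk}}{(k!)^{1-p}}<\infty . \qedhere
\]
\end{proof}

\begin{remark}
With $\theta(t):=\sum_{k\ne0}|k|^{-2\alpha}e^{2\pi\ri kt}$, we have
\[
 T_1+\dots+T_j=\sum_{\emptyset\ne\setu\subseteq\{1:j\}}\frac{\gamma_\setu^2}{n}
 \sum_{i=1}^n\prod_{l\in\setu}\theta\Big(\frac{iz_l}n\Big).
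\]
The squares of the weights \eqref{eq:pod} are of product and order dependent
form. Once the $n$ values of $\theta$ are tabulated, the fast algorithm of
\cite{NK} finds $\bz$ in $\cO(sn\log n+s^2n)$ operations, as in \cite{GKNSS}.
\end{remark}

We now come to the main theorem. It makes no summability assumption on the norms
$\|\psi_j\|_\infty$ beyond \eqref{eq:L}.

\begin{theorem}\label{thm:local}
Suppose that $Z=Z_0+\sum_{j=1}^sY_j\psi_j$, where the $\psi_j$ satisfy
\eqref{eq:L}, and $Z_0$ is a random field independent of $\bY$ with
$\bbE[e^{2\|Z_0\|_\beta}]\le C_0$. Let $\delta\in(0,1/2]$. There is a constant
$C_\delta=C\|f\|_{V'}\|\cG\|_{V'}$, with $C$ depending only on $d$, $\beta$,
$\kappa$, $C_0$ and $\delta$, such that the following hold.
\begin{enumerate}
\item[\textup{(i)}] The function $F(\by):=\bbE[\cG(u)\mid\bY=\by]$ satisfies
\[
 \frac1{|\bbU_n|^s}\sum_{\bz\in\bbU_n^s}\err_n(\bz,F)\le C_\delta\,n^{-1+\delta}.
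\]
\item[\textup{(ii)}] Let $F_h:\bbR^s\to\bbR$ be any approximation with
$\varepsilon_h=\|\cG(u)-F_h(\bY)\|_{L^2(\Omega)}<\infty$, and let
$\eta\in(0,1)$. For all $\bz\in\bbU_n^s$ except a proportion at most $\eta$,
\[
 \sqrt{\bbE_{\bDelta}\big[|\bbE[\cG(u)]-Q_{s,n}(\bz,\bDelta,F_h)|^2\big]}
 \le\varepsilon_h+\eta^{-1}C_\delta\,n^{-1+\delta}.
\]
\item[\textup{(iii)}] Let $Q^{\mathrm{med}}$ be the median of three values of
$Q_{s,n}(\bz,\bDelta,F_h)$, for independent pairs $(\bz,\bDelta)$ drawn
uniformly from $\bbU_n^s\times[0,1]^s$. Then
\[
 \sqrt{\bbE\big[|\bbE[\cG(u)]-Q^{\mathrm{med}}|^2\big]}
 \le\sqrt3\,\big(\varepsilon_h+C_\delta\,n^{-1+\delta}\big).
\]
\end{enumerate}
\end{theorem}

When $Z_0$ is deterministic, $F$ is the exact functional for a truncated
expansion, as studied in \cite{Kaz,HS}. Part (iii) gives an algorithm with $3n$
PDE solves and no construction of the lattice. That three copies suffice was
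observed in \cite{ODY}.

\begin{proof}
By independence, $F(\by)=\bbE[F^{Z_0}(\by)]$, with the expectation over $Z_0$.
The bound $|\cF(Z)|\le e^{\|Z\|_\infty}\|f\|_{V'}\|\cG\|_{V'}$ shows that
$\cG(u)$ and $F$ are square integrable, and that we may exchange this expectation
with the integral defining $\widehat F(\bk)$. By Lemma~\ref{lem:fourier}, the
weights $\gamma_\setu:=\bbE[\Gamma_\setu(F^{Z_0})]$ are admissible for $F$. Part
(i) now follows from Theorems~\ref{thm:reg} and~\ref{thm:abstract}.

Since $I_s(F)=\bbE[\cG(u)]$, the total error is
\[
 X:=\big(I_s(F)-Q_{s,n}(\bz,\bDelta,F)\big)+Q_{s,n}(\bz,\bDelta,F-F_h).
\]
Each cubature node is standard normal. So the last term has root mean square at
most $\|F(\bY)-F_h(\bY)\|_{L^2(\Omega)}$, and this is at most $\varepsilon_h$
because conditional expectation is a contraction. Thus
$(\bbE_{\bDelta}[X^2])^{1/2}\le\varepsilon_h+\err_n(\bz,F)$ for every $\bz$.
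Part (ii) follows from (i) and Markov's inequality.

For random $\bz$ we get $\bbE|X|\le\varepsilon_h+C_\delta n^{-1+\delta}$. Among
three independent copies $X_1,X_2,X_3$, at least two are as large in modulus as
their median. The square of the median is therefore at most
$|X_1X_2|+|X_1X_3|+|X_2X_3|$, which has expectation $3(\bbE|X|)^2$. This proves
(iii).
\end{proof}

The exponent one cannot be exceeded. Both factors in \S\ref{sec:circ} have a
constant column, and for such factors we have the following bound.

\begin{proposition}\label{prop:lower}
Suppose that all entries of the first column of $B$ equal $b_1>0$. Then the FE
functional satisfies, for every $n$ and every $\bz\in\bbZ^s$,
\[
 \err_n(\bz,F_h)\ge\tfrac12\,b_1e^{-b_1^2}\,|I_s(F_h)|\;n^{-1}.
\]
\end{proposition}

\begin{proof}
We have $F_h(\by)=e^{-b_1y_1}F_h(0,y_2,\dots,y_s)$. Put
$g(v):=\exp(-b_1\Phi^{-1}(v))$, so that $\int_0^1g=e^{b_1^2/2}$. The vectors
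$(kn,0,\dots,0)$, $k\ne0$, occur in \eqref{eq:parseval} for every $\bz$. Their
contribution is $I_s(F_h)^2e^{-b_1^2}$ times the variance of
\[
 G(t):=\frac1n\sum_{i=0}^{n-1}g\Big(\frac{i+t}n\Big),
 \qquad t\text{ uniform on }(0,1).
\]
With $y=\Phi^{-1}(v)$ we have
$-g'(v)=\sqrt{2\pi}\,b_1e^{y^2/2-b_1y}\ge c:=\sqrt{2\pi}\,b_1e^{-b_1^2/2}$.
Hence $|G(t)-G(t')|\ge c|t-t'|/n$, and the variance
$\frac12\iint(G(t)-G(t'))^2\rd t\rd t'$ is at least $c^2/(12n^2)$. The claim
follows since $\sqrt{\pi/6}\ge1/2$.
\end{proof}

\subsection{Application to circulant embedding of Mat\'ern fields}\label{sec:circ}

Let $\rho$ be the Mat\'ern covariance with smoothness $\nu>0$ and correlation
length $\lambda>0$. With $\mu:=2\nu+d$, its Fourier transform is
\[
 \widehat\rho(\bxi)=\int_{\bbR^d}\rho(\bx)e^{-\ri\bxi\cdot\bx}\rd\bx
 =\mathrm{const}\cdot\big(2\nu/\lambda^2+|\bxi|^2\big)^{-\mu/2},
\]
where $|\cdot|$ is the Euclidean norm. We assume that
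$\|\overline Z\|_\beta<\infty$ for some $0<\beta<\min(\nu,1)$. The paths of $Z$
are then $\beta$-H\"older by Kolmogorov's criterion, and
$\bbE[e^{2\|Z\|_\beta}]<\infty$ by Fernique's theorem. In this subsection
constants may depend on $d$, $\rho$, $\beta$ and $\overline Z$, but not on $h_0$.
We write $\asymp$ for two-sided bounds with such constants.

\medskip\noindent\textbf{The circulant extension.}
We use the smooth periodisation of Bachmayr, Cohen and Migliorati \cite{BCM},
see also \cite{BGNS}, and recall the short argument. Let
$\varphi\in C_c^\infty((-2,2)^d)$ be even and equal to $1$ on $[-1,1]^d$. For
$T\ge1$ put $\rho_T:=\rho\,\varphi(\cdot/T)$, so that
\[
 \widehat\rho_T(\bxi)=(2\pi)^{-d}\int_{\bbR^d}
 \widehat\rho(\bxi-\bt/T)\,\widehat\varphi(\bt)\rd\bt .
\]
The function $(2\pi)^{-d}\widehat\varphi$ decays rapidly and has integral one,
and $1+|\bxi|\le(1+|\bxi-\bt|)(1+|\bt|)$. With the mean value theorem, this
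gives
\[
 |\partial^{\bsm}\widehat\rho_T(\bxi)|\le C_{\bsm}(1+|\bxi|)^{-\mu-|\bsm|},
 \qquad
 |\widehat\rho_T(\bxi)-\widehat\rho(\bxi)|\le CT^{-1}\widehat\rho(\bxi),
\]
uniformly in $T$, where $|\bsm|$ is the order of the multiindex $\bsm$. We fix
$T$ so large that $\widehat\rho_T\ge\widehat\rho/2$.

Let $N=2^J$ be the least power of two with $L:=Nh_0\ge3T$; then $L<6T$. Put
$e_{\bk}(\bx):=e^{2\pi\ri\bk\cdot\bx/L}$ and
\[
 c(\bxi):=L^{-d}\widehat\rho_T(2\pi\bxi/L),\qquad
 \Lambda(\bxi):=\sum_{\bp\in\bbZ^d}c(\bxi+N\bp),\qquad
 [\bxi]:=\operatorname{dist}(\bxi,N\bbZ^d).
\]
By Poisson summation,
\[
 \rho^{\mathrm{ext}}(\bx):=\sum_{\bp\in\bbZ^d}\rho_T(\bx+L\bp)
 =\sum_{\bk\in\bbZ^d}c(\bk)e_{\bk}(\bx),
\]
and $\rho^{\mathrm{ext}}=\rho$ on $[-1,1]^d$. The values of
$\rho^{\mathrm{ext}}$ on $h_0\bbZ^d$ form a nested block circulant extension of
$R$. Its eigenvalues are $N^d\Lambda(\bk)$ for
$\bk\in\bbZ_N^d:=\{0,\dots,N-1\}^d$, and they are computed by one FFT. In the
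sum defining $\Lambda$, all arguments except a shortest one have length at least
$N/2$. Since $\mu>d$, it follows that
\begin{equation}\label{eq:Lambda}
 \Lambda(\bxi)\asymp(1+[\bxi])^{-\mu},\qquad
 |\partial^{\bsm}\Lambda(\bxi)|\le C_{\bsm}(1+[\bxi])^{-\mu-|\bsm|}.
\end{equation}

\medskip\noindent\textbf{The Fourier factor.}
The factorisation of \cite[\S3.4]{GKNSS}, applied to this extension, has as its
columns the grid values of
$\sqrt{\Lambda(\bk)}\,(\operatorname{Re}e_{\bk}+\operatorname{Im}e_{\bk})$,
$\bk\in\bbZ_N^d$. By \eqref{eq:Lambda}, $\|\bb\|_p$ is bounded uniformly in
$h_0$ whenever $p>2d/\mu$. Some such $p$ is below one when $\nu>d/2$, and
Theorem~\ref{thm:global} gives the following.

\begin{corollary}\label{cor:fourier}
For $\nu>d/2$ and the Fourier factor, the CBC rule with weights \eqref{eq:pod}
satisfies \eqref{eq:new1}, with $C_\delta$ independent of $h_0$ and of the mesh.
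\end{corollary}

The same conclusion holds for the reflected extension used in \cite{GKNSS},
under the eigenvalue conjecture assumed there.

\medskip\noindent\textbf{A multilevel factor.}
For rough fields we separate the frequencies into dyadic bands, and we attach
the variables of each band to the points of a grid of matching resolution. This
is a finite, tight frame version of the filtered wavelet construction in
\cite{BCM}, arranged to reproduce the covariance on the sampling grid exactly.

Let $\vartheta:[0,\infty)\to[0,\pi/2]$ be smooth, equal to $0$ on $[0,1/4]$ and
equal to $\pi/2$ on $[1/3,\infty)$. Put
$\vartheta_\ell(\bxi):=\vartheta(2^{-\ell}[\bxi])$ for $0\le\ell<J$, together
with $\vartheta_{-1}:=\pi/2$ and $\vartheta_J:=0$. The functions
\[
 \chi_\ell:=\cos\vartheta_\ell\,\sin\vartheta_{\ell-1},\qquad0\le\ell\le J,
\]
are smooth, even and $N$-periodic. Since $\cos\vartheta_\ell=1$ on the support
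of $\cos\vartheta_{\ell-1}$, we have
$\chi_\ell^2=\cos^2\vartheta_\ell-\cos^2\vartheta_{\ell-1}$, and hence
$\sum_\ell\chi_\ell^2=1$. On the support of $\chi_\ell$ we have
$1+[\bxi]\asymp2^\ell$, and also $[\bxi]\le2^\ell/3$ if $\ell<J$.

For $0\le\ell\le J$ and $\bi\in\{0,\dots,2^\ell-1\}^d$ define the real functions
\begin{equation}\label{eq:psi}
 \psi_{\ell,\bi}(\bx):=2^{-\ell d/2}\sum_{\bk\in\bbZ^d}\sigma_\ell(\bk)\,
 e^{-2\pi\ri\bk\cdot\bi/2^\ell}e_{\bk}(\bx),\qquad
 \sigma_\ell:=\frac{\chi_\ell\,c}{\sqrt\Lambda}.
\end{equation}
We enumerate them as $\psi_1,\dots,\psi_s$, starting with $\ell=0$, and we set
$B_{i,j}:=\psi_j(\bx_i)$. Then $s\le2N^d=\cO(M)$. At grid points
$e_{\bk+N\bp}=e_{\bk}$, so the following algorithm computes $B\by$ in
$\cO(M\log M)$ operations.

\begin{algorithm}\label{alg}
Input: $\by=(y_{\ell,\bi})$ and the numbers $\Lambda(\bk)$, $\bk\in\bbZ_N^d$.
\begin{enumerate}
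\item For each $\ell$, compute the unitary $d$-dimensional FFT
 $\widehat y_\ell$ of $(y_{\ell,\bi})_{\bi}$.
\item For $\bk\in\bbZ_N^d$, set
 $v(\bk):=\sqrt{\Lambda(\bk)}\sum_\ell\chi_\ell(\bk)\,
 \widehat y_\ell(\bk\bmod2^\ell)$.
\item Evaluate $\sum_{\bk\in\bbZ_N^d}v(\bk)e_{\bk}$ on the periodic grid by one
 FFT.
\end{enumerate}
Output: the values at $\bx_1,\dots,\bx_M$.
\end{algorithm}

\begin{theorem}\label{thm:factor}
For every $\nu>0$, the multilevel factor satisfies $BB^\top=R$, and the
functions \eqref{eq:psi} satisfy \eqref{eq:L}. The Mat\'ern field can be
realised as $Z=Z_0+\sum_jY_j\psi_j$, where $Z_0$ is independent of $\bY$, equals
$\overline Z$ at the grid points, and satisfies
$\bbE[e^{2\|Z_0\|_\beta}]\le C_0$. The constants $\kappa$ and $C_0$ are
independent of $h_0$.
\end{theorem}

\begin{proof}
\emph{Step 1: the covariance.}
Summing over $\bi$ gives
\[
 \sum_{\bi}\psi_{\ell,\bi}(\bx)\psi_{\ell,\bi}(\bx')
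 =\sum_{\bk\equiv\bk'\ (\mathrm{mod}\ 2^\ell)}
 \sigma_\ell(\bk)\sigma_\ell(\bk')\,e_{\bk}(\bx)\overline{e_{\bk'}(\bx')} .
\]
We may replace the modulus $2^\ell$ by $N$. Indeed, $2^\ell$ divides $N$, and
for $\ell<J$ any two vectors in the support of $\chi_\ell$ have representatives
modulo $N$ of length at most $2^\ell/3$. If these are congruent modulo $2^\ell$,
they are equal. Summing over $\ell$ and using $\sum_\ell\chi_\ell^2=1$, we get
\[
 \sum_{j=1}^s\psi_j(\bx)\psi_j(\bx')
 =\sum_{\bk\in\bbZ_N^d}\frac{G_{\bk}(\bx)\overline{G_{\bk}(\bx')}}{\Lambda(\bk)},
 \qquad G_{\bk}:=\sum_{\bp}c(\bk+N\bp)\,e_{\bk+N\bp}.
\]
At grid points $G_{\bk}=\Lambda(\bk)e_{\bk}$, so the right-hand side equals
$\rho(\bx-\bx')$ there. This proves $BB^\top=R$.

\emph{Step 2: the remainder.}
The kernel $\rho(\bx-\bx')-\sum_j\psi_j(\bx)\psi_j(\bx')$ is positive
semidefinite on $[0,1]^d$. To see this, take finitely many points $\bx^{(l)}$
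and real numbers $t_l$, and put $E_{\bk}:=\sum_lt_le_{\bk}(\bx^{(l)})$. The
quadratic form of the kernel is
\[
 \sum_{\bk\in\bbZ_N^d}\bigg(\sum_{\bp}c(\bk+N\bp)|E_{\bk+N\bp}|^2
 -\frac1{\Lambda(\bk)}\Big|\sum_{\bp}c(\bk+N\bp)E_{\bk+N\bp}\Big|^2\bigg),
\]
and each term is non-negative by Cauchy--Schwarz.

Let $Z_0$ be a Gaussian field with this covariance and mean $\overline Z$,
independent of $\bY$. Its variance at the grid points is zero by Step~1. The
field $Z:=Z_0+\sum_jY_j\psi_j$ has the Mat\'ern law, and we take its H\"older
continuous version. Jensen's inequality with respect to $\bY$ gives
$\bbE[e^{2\|Z_0\|_\beta}]\le\bbE[e^{2\|Z\|_\beta}]$, which is finite and
independent of $h_0$.

\emph{Step 3: localisation.}
On the support of $\chi_\ell$ we have $1+|\bxi|\ge1+[\bxi]\asymp2^\ell$, and
$|\partial^{\bsm}\chi_\ell|\le C_{\bsm}2^{-\ell|\bsm|}$. The product rule,
\eqref{eq:Lambda} and the bounds on $\widehat\rho_T$ give
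\[
 |\partial^{\bsm}\sigma_\ell(\bxi)|
 \le C\,2^{-\ell|\bsm|}\,2^{\ell\mu/2}\,(2^\ell+|\bxi|)^{-\mu},
 \qquad|\bsm|\le2d .
\]
Thus $\widetilde\sigma_\ell(\bxi):=2^{\ell\mu/2}\sigma_\ell(2^\ell\bxi)$ and its
derivatives up to order $2d$ are bounded by $C(1+|\bxi|)^{-\mu}$. Put
$\Psi_\ell(\bt):=\int\widetilde\sigma_\ell(\bxi)e^{2\pi\ri\bxi\cdot\bt}\rd\bxi$.
Since $\mu-\beta>d$, integration by parts shows that
$(1+|\bt|^2)^d\Psi_\ell(\bt)$ is bounded and $\beta$-H\"older on $\bbR^d$,
uniformly in $\ell$ and $h_0$. Consequently
\[
 \sum_{\bi\in\bbZ^d}|\Psi_\ell(\bt-\bi)|\le C,\qquad
 \sum_{\bi\in\bbZ^d}|\Psi_\ell(\bt-\bi)-\Psi_\ell(\bt'-\bi)|\le C|\bt-\bt'|^\beta .
\]
(For $|\bt-\bt'|>1$ the second bound follows from the first.) Poisson summation
in \eqref{eq:psi} gives
\[
 \psi_{\ell,\bi}(\bx)=2^{-\ell\nu}\sum_{\bp\in\bbZ^d}
 \Psi_\ell\big(2^\ell\bx/L-\bi+2^\ell\bp\big),
\]
and therefore $\|(\psi_{\ell,\bi})_{\bi}\|_\beta\le C2^{-\ell(\nu-\beta)}$. Now
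choose
\[
 \tau_{\ell,\bi}:=2^{\ell(\nu-\beta)/2},\qquad
 \kappa:=\max\Big(1,\frac{2(d+1)}{\nu-\beta}\Big).
\]
The two quantities in \eqref{eq:L} are at most
$C\sum_\ell2^{-\ell(\nu-\beta)/2}$ and $\sum_\ell2^{-\ell}$, respectively.
\end{proof}

In this realisation of the field, \eqref{eq:factor} holds and
$F_h(\bY)=\cG(u_h)$. Combining Theorems~\ref{thm:local} and~\ref{thm:factor}, we
arrive at the result announced in the introduction.

\begin{corollary}\label{cor:matern}
Let $Z$ be a Mat\'ern field with any $\nu>0$ and a H\"older continuous mean,
sampled by Algorithm~\ref{alg}. Let $f,\cG\in V'$ and $\delta\in(0,1/2]$. Then
all conclusions of Theorem~\ref{thm:local} hold, with $C_\delta$ independent of
$n$, $h_0$, $s$ and the mesh. In particular \eqref{eq:new2} holds for most
generating vectors, and the median of three random lattice rules has root mean
square error at most $\sqrt3\,(\varepsilon_h+C_\delta n^{-1+\delta})$.
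\end{corollary}

For both the Fourier factor and the multilevel factor, the first column is
constant, with $b_1^2=\Lambda(\bzero)\asymp1$. By Proposition~\ref{prop:lower},
the rates in Corollaries~\ref{cor:fourier} and~\ref{cor:matern} are therefore
optimal for rules of the form \eqref{eq:rule}, up to the arbitrary $\delta>0$,
whenever $I_s(F_h)$ stays away from zero.

\begin{thebibliography}{99}

\bibitem{BCDM} M. Bachmayr, A. Cohen, R. DeVore and G. Migliorati, Sparse
polynomial approximation of parametric elliptic PDEs. Part II: lognormal
coefficients, \emph{ESAIM Math. Model. Numer. Anal.} \textbf{51}, 341--363, 2017.

\bibitem{BCM} M. Bachmayr, A. Cohen and G. Migliorati, Representations of
Gaussian random fields and approximation of elliptic PDEs with lognormal
coefficients, \emph{J. Fourier Anal. Appl.} \textbf{24}, 621--649, 2018.

\bibitem{BGNS} M. Bachmayr, I.G. Graham, V.K. Nguyen and R. Scheichl, Unified
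analysis of periodization-based sampling methods for Mat\'ern covariances,
\emph{SIAM J. Numer. Anal.} \textbf{58}, 2953--2980, 2020.

\bibitem{BH} M. Bebendorf and W. Hackbusch, Existence of $\mathcal H$-matrix
approximants to the inverse FE-matrix of elliptic operators with
$L^\infty$-coefficients, \emph{Numer. Math.} \textbf{95}, 1--28, 2003.

\bibitem{CT} J.M. Combes and L. Thomas, Asymptotic behaviour of eigenfunctions
for multiparticle Schr\"odinger operators, \emph{Comm. Math. Phys.}
\textbf{34}, 251--270, 1973.

\bibitem{DKS} J. Dick, F.Y. Kuo and I.H. Sloan, High-dimensional integration:
the quasi-Monte Carlo way, \emph{Acta Numer.} \textbf{22}, 133--288, 2013.

\bibitem{DNSZ} D. D\~ung, V.K. Nguyen, Ch. Schwab and J. Zech,
\emph{Analyticity and Sparsity in Uncertainty Quantification for PDEs with
Gaussian Random Field Inputs}, Springer, 2023.

\bibitem{GL} T. Goda and P. L'Ecuyer, Construction-free median quasi-Monte Carlo
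rules for function spaces with unspecified smoothness and general weights,
\emph{SIAM J. Sci. Comput.} \textbf{44}, A2765--A2788, 2022.

\bibitem{GKNSSS} I.G. Graham, F.Y. Kuo, J.A. Nichols, R. Scheichl, Ch. Schwab
and I.H. Sloan, Quasi-Monte Carlo finite element methods for elliptic PDEs with
lognormal random coefficients, \emph{Numer. Math.} \textbf{131}, 329--368, 2015.

\bibitem{GKNSS} I.G. Graham, F.Y. Kuo, D. Nuyens, R. Scheichl and I.H. Sloan,
Circulant embedding with QMC: analysis for elliptic PDE with lognormal
coefficients, \emph{Numer. Math.} \textbf{140}, 479--511, 2018;
arXiv:1710.09254.

\bibitem{HL} Q. Han and F. Lin, \emph{Elliptic Partial Differential Equations},
2nd edition, American Mathematical Society, 2011.

\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen and O. Martio, \emph{Nonlinear
Potential Theory of Degenerate Elliptic Equations}, Oxford University Press,
1993.

\bibitem{HS} L. Herrmann and Ch. Schwab, QMC integration for
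lognormal-parametric, elliptic PDEs: local supports and product weights,
\emph{Numer. Math.} \textbf{141}, 63--102, 2019.

\bibitem{Kaz} Y. Kazashi, Quasi-Monte Carlo integration with product weights for
elliptic PDEs with log-normal coefficients, \emph{IMA J. Numer. Anal.}
\textbf{39}, 1563--1593, 2019.

\bibitem{LL} P. L'Ecuyer and C. Lemieux, Variance reduction via lattice rules,
\emph{Management Sci.} \textbf{46}, 1214--1235, 2000.

\bibitem{Liu} Y. Liu, Randomized quasi-Monte Carlo and Owen's boundary growth
condition: a spectral analysis, \emph{Preprint arXiv:2405.05181}, 2024.

\bibitem{NK} J.A. Nichols and F.Y. Kuo, Fast CBC construction of randomly
shifted lattice rules achieving $\cO(n^{-1+\delta})$ convergence for unbounded
integrands over $\bbR^s$ in weighted spaces with POD weights,
\emph{J. Complexity} \textbf{30}, 444--468, 2014.

\bibitem{ODY} D. Ouyang, J. Dick and Z. Ye, Randomly shifted lattice rules for
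SDEs with constant diffusion: error bounds uniform in time discretization and
dimension, \emph{Preprint arXiv:2611.07424}, 2026.

\bibitem{POH} Z. Pan, D. Ouyang and Z. He, Uncertainty quantification using
importance-sampled quasi-Monte Carlo with dimension-independent convergence
rates, \emph{Preprint arXiv:2603.00843}, 2026.

\bibitem{SRS} A. Schild, S. Rao and N. Srivastava, Localization of electrical
flows, in \emph{Proc. 29th ACM--SIAM Symposium on Discrete Algorithms}, 2018;
arXiv:1708.01632.

\end{thebibliography}
\end{document}
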